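# Thermalization and the longest lifetime of quantum memory in multi-atomic ensembles

Claude

*Autonomous unpublished manuscript*

We determine how long $N$ thermalizing two-level atoms can store a qubit when arbitrary interactions and pulses are allowed. Each atom has level splitting $\Delta$ and relaxes to the canonical distribution at temperature $T$, with relaxation times $T_2\le T_1$. For $\Delta\le 2.5\,k_BT$ we prove that the longest lifetime is $T_1[\cosh(\Delta/2k_BT)]^{N(1+o(1))}$. No control, however fast or strong, exceeds this value, and a time-independent interaction attains it. At lower temperatures we bound the exponent closely from both sides. Ideal dynamical decoupling, by comparison, gives at most $T_1\ln2$.

**Keywords.** Quantum memory, thermalization, dynamical decoupling, canonical distribution, logarithmic Sobolev inequality.

## 1. Introduction

Dynamical decoupling (DD) extends the lifetime of quantum memory (QM) by averaging out unwanted interactions [1]. Moiseev and Skrebnev [2] argued that thermalization survives DD and then becomes the main source of decoherence in a multi-atomic ensemble (see also [3]). They suggested optimizing the number of atoms and their interaction, but gave neither an equation of motion for the thermalization nor an estimate of the lifetime. Here we solve this optimization problem for the standard Bloch model of thermalization. Their hypothesis about the origin of irreversibility is not needed.

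*1.1. Relaxation and control of the ensemble*

The ensemble obeys

$$\dot\rho=-i[H(t),\rho]+\sum_{j=1}^N\left(\gamma p\,\mathcal D[\sigma_j^+]+\gamma q\,\mathcal D[\sigma_j^-]+\gamma_z\mathcal D[Z_j]\right)\rho, \tag{1}$$

where $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$. The operators $\sigma_j^\pm$ excite and de-excite atom $j$, and $X_j,Y_j,Z_j$ are its Pauli matrices. The canonical populations are

$$p=\frac{e^{-b}}{2\cosh b},\qquad q=1-p,\qquad b=\frac{\Delta}{2k_BT}>0 .$$

The relaxation rates are $1/T_1=\gamma$ and $1/T_2=\gamma/2+2\gamma_z$. We assume $T_2\le T_1$, that is, $\gamma_z\ge\gamma/4$.

The Hamiltonian $H(t)$ is any piecewise continuous $N$-atom operator, and instantaneous unitary pulses are also allowed. The relaxation terms do not depend on $H$. There are no fresh atoms and no measurement feedback during storage.

Encoding and readout are arbitrary ideal quantum channels. The *longest lifetime* $\tau_N$ is the supremum of the times at which some encoding, control and readout return one qubit with entanglement fidelity $F\ge0.9$.

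*1.2. Dynamical decoupling and the longest lifetime*

Ideal DD cancels the interactions and leaves only single-atom terms in $H(t)$. The relaxation in (1) amounts to replacing each atom by a canonical one at rate $\gamma$, together with dephasing of strength $\gamma_z-\gamma/4$.

For $t\ge T_1\ln2$, each atom has been replaced with probability at least $1/2$. As in the no-cloning argument of [4], its output can then be simulated for two receivers at once, by giving the unreplaced atom to one of them at random. Both receivers obtain the same $F$. Two Bell projectors sharing a reference qubit have a sum of norm $3/2$, so $F\le3/4$. Thus ideal DD gives a lifetime of at most $T_1\ln 2$ for every $N$.

For general control we prove two results. Put

$$B=N\ln\cosh b,\qquad g(b)=\begin{cases}\ln\cosh b,& b\le5/4,\\ \frac{4b}{5}\ln\left(2\cosh\frac54\right)-\ln2,& b>5/4.\end{cases}$$

**Theorem 1.** *For all $N$ and $b$,*

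$$\tau_N\le 9\,T_1\,[\ln(2N+2)+4b]\;e^{Ng(b)+2b\sqrt N}. \tag{2}$$

**Theorem 2.** *Let $B\to\infty$ with $b$ and $T_1/T_2$ bounded above. There are time-independent Hamiltonians that store a qubit with $F\to1$ for a time $T_1e^{(1-o(1))B}$.*

Consequently, for $b\le5/4$ and bounded $T_1/T_2$,

$$\boxed{\ \ln(\tau_N/T_1)=(1+o(1))\,N\ln\cosh\frac{\Delta}{2k_BT}\ } \tag{3}$$

The temperature may vary with $N$, provided $B/\ln\ln N\to\infty$. For fixed $b>5/4$, the exponent per atom lies between $\ln\cosh b$ and $g(b)<\ln\cosh b+0.064\,b$.

## 2. Earlier limits on the storage time

1\. At infinite temperature, unitary control cannot remove entropy, and the memory lasts only $O(\ln N)$ relaxation times [5,6]. Storage rates under unitary control were bounded in [7]. Pastawski, Kay, Schuch and Cirac [6] studied (1) with $b=0$ and $T_2=T_1$, and attained the logarithm with a time-independent Hamiltonian. They suggested that amplitude damping might permit an exponential lifetime if their construction could be redesigned. Theorem 2 establishes such a lifetime at every finite nonzero temperature.

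2\. Ben-Or, Gottesman and Hassidim [8] showed that atoms relaxing to a polarized state can serve as a refrigerator for error correction. Shtanko and Sharma [9] extended this to local circuits. These schemes use timed gates, and their polylogarithmic overhead gives lifetimes of the form $\exp(N^c)$ without identifying the optimum. The refrigerator idea in Section 4 comes from [8].

3\. For circuits with a fixed amount of noise per step, Fawzi, Müller-Hermes and Shayeghi [10] obtained an upper bound $e^{O(N)}$. Baumann, Stein and Linnhoff-Popien [11] recently proved a bound exponential in the entropy removed per step, and left the exact rate open. For thermal relaxation their entropy budget is of first order in the polarization, whereas the exponent in (3) is of second order. Both bounds also diverge as the time between pulses tends to zero, which is the limit relevant to DD.

Formula (3) fixes the constant in the exponent and holds for unlimited control speed.

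## 3. Thermalization under arbitrary coherent control

We prove Theorem 1 by following a function of the eigenvalues of $\rho$, which no Hamiltonian can change. Letting its index depend on time is the method of reverse hypercontractivity [12,13]. The new step is inequality (8), which accounts for the finite temperature with no loss at the canonical state.

*3.1. Spectral moments and entropy*

For $\rho>0$ and $\alpha<1$, $\alpha\ne0$, define

$$\Lambda(\alpha)=\frac1\alpha\ln\left[2^{-N}\operatorname{Tr}(2^N\rho)^\alpha\right],\qquad \omega=\frac{\rho^\alpha}{\operatorname{Tr}\rho^\alpha}.$$

The function $\Lambda$ extends smoothly through $\alpha=0$. For the canonical state it equals

$$\Lambda_{\rm eq}(\alpha)=N[\alpha^{-1}\ln\cosh\alpha b-\ln\cosh b].$$

Write $a=1-\alpha$, $y=|\alpha|b$ and $d(y)=y\tanh y-\ln\cosh y$. Define $y'\ge0$ by $Nd(y')=N\ln2-S(\omega)$, where $S$ is the von Neumann entropy. Differentiation gives

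$$\alpha^2\partial_\alpha\Lambda=Nd(y'),\qquad \alpha^2\partial_\alpha\Lambda_{\rm eq}=Nd(y). \tag{4}$$

Introduce

$$u_j=\operatorname{Tr}(\sqrt\omega\,\sigma_j^+\sqrt\omega\,\sigma_j^-),\qquad c_j=\tfrac14\left[1-\operatorname{Tr}(\sqrt\omega\,Z_j\sqrt\omega\,Z_j)\right]\ge0 .$$

We use Beigi's logarithmic Sobolev inequality [14, Theorem 1], which extends the classical result of [15]. It states that, for every $N$-qubit state $\omega$,

$$\frac1N\sum_j\left[1-\operatorname{Tr}\left(\sqrt\omega\left(\tfrac{I_j}2\otimes\operatorname{Tr}_j\sqrt\omega\right)\right)\right]\ge\frac12-\sqrt{x(1-x)},$$

where the binary entropy of $x$ equals $S(\omega)/N$. The $j$-th summand equals $\frac12-u_j+c_j$, and $x=(1+e^{2y'})^{-1}$. Hence

$$\sum_j(u_j-c_j)\le\frac N{2\cosh y'}. \tag{5}$$

The Hamiltonian drops out of $\partial_t\Lambda=\operatorname{Tr}(\rho^{\alpha-1}\dot\rho)/\operatorname{Tr}\rho^\alpha$. If $\rho=\sum_m r_m|m\rangle\langle m|$, then

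$$\operatorname{Tr}(\rho^{\alpha-1}\mathcal D[J]\rho)=\sum_{m,n}|\langle n|J|m\rangle|^2\,r_m(r_n^{\alpha-1}-r_m^{\alpha-1}).$$

Put $z=\frac12\ln(r_m/r_n)$, and let $\omega_m$ be the eigenvalues of $\omega$. Pairing each transition with its reverse gives

$$\partial_t\Lambda=2\sum_{j,m,n}\sqrt{\omega_m\omega_n}\,\sinh(az)\left[\frac{\gamma\sinh(z-b)}{\cosh b}|\langle n|\sigma_j^+|m\rangle|^2+\gamma_z\sinh z\,|\langle n|Z_j|m\rangle|^2\right]. \tag{6}$$

*3.2. Two elementary inequalities*

For $k\ge1$ we have $\cosh kx-1\ge k^2(\cosh x-1)$. Taking $k=(1+a)/|\alpha|$ yields

$$2\sinh(az)\sinh z=\cosh((1+a)z)-\cosh\alpha z\ge\frac{4a}{\alpha^2}(\cosh\alpha z-1). \tag{7}$$

**Lemma.** *If $y\le5/4$, then for all real $z$,*

$$\frac{\sinh(az)\sinh(z-b)}{\sinh ab}\ge\frac{\cosh\alpha z-\cosh\alpha b}{\alpha\sinh\alpha b}. \tag{8}$$

*Proof.* Replacing $z>0$ by $-z$ increases the left side and preserves the right side. So it suffices to treat $z>0$. We use $1\le x\coth x\le\min(1+x,\,1+x^2/3)$ for $x>0$.

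Let $f(z)$ be the left side minus the right side. Then $f(b)=f'(b)=0$, and for $z\ge b$,

$$f''-\alpha^2f=\frac{2a\cosh((1+a)z-b)}{\sinh ab}-\alpha\coth\alpha b\ge\frac{2-y\coth y}{b}>0 .$$

Integrating against the nonnegative kernel $\alpha^{-1}\sinh\alpha(z-s)$ over $b\le s\le z$ gives $f(z)\ge0$.

For $0<z<b$, set $v=b-z$, $\zeta=z/b$ and $w=|\alpha|v=(1-\zeta)y$. Then (8) is equivalent to

$$W:=\frac{|\alpha|\sinh(az)\sinh v}{\sinh(ab)\sinh w}\le1-\coth y\,\tanh\frac w2. \tag{9}$$

We first show that

$$W\le\zeta+\zeta w^2/3+w/16. \tag{10}$$

If $\alpha<0$, then $a>1$ and $\sinh v\le\sinh(av)/a$. Hence

$$W\le\frac{|\alpha|}{aw(\coth az+\coth av)}\le\zeta .$$

If $\alpha>0$, write $\coth av=1/(av)+L$ with $0\le L\le1$. Using $v=w+av$ and $\coth az\ge1/(az)$, we get

$$W=\alpha\,\frac{\coth w+\coth av}{\coth az+\coth av}\le\frac{W_0+\alpha\theta}{1+\theta},$$

where $W_0=\zeta(\alpha+aw\coth w)$ and $\theta=a\zeta vL$. Here $\zeta\le W_0\le\zeta(1+w^2/3)$. Moreover,

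$$W-W_0\le\theta(\alpha-\zeta)_+\le\zeta w\frac{(1-\alpha)(\alpha-\zeta)_+}{\alpha}\le\zeta w(1-\sqrt\zeta)^2\le\frac w{16}.$$

This proves (10).

The right side of (10) is at most $1-(1-\zeta)(1-y^2/12-y/16)$. The right side of (9) is at least $1-(1-\zeta)(1/2+y^2/6)$. Since $y^2/4+y/16\le15/32<1/2$, inequality (9) follows. ∎

*3.3. Comparison with the canonical distribution*

Assume $-1/2\le\alpha b\le5/4$. Insert (7) and (8) into (6), and use $\sqrt{\omega_m\omega_n}\cosh\alpha z=(\omega_m+\omega_n)/2$. The result is

$$\partial_t\Lambda\ge\sum_j\left[\kappa\left(\frac1{2\cosh y}-u_j\right)+\frac{16\gamma_za}{\alpha^2}c_j\right],\qquad \kappa=\frac{2\gamma a}{\alpha^2}\cdot\frac{y\coth y\,\sinh ab}{ab\cosh b}.$$

The last fraction in $\kappa$ is at most $1+y^2/3<2$ for $\alpha>0$. For $\alpha<0$ we have $ab=b+y$ with $y\le1/2$, so it is at most $\frac{13}{12}e^{1/2}<2$. Therefore $\kappa\le16\gamma_za/\alpha^2$, and (5) gives

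$$\partial_t\Lambda\ge\kappa N\left(\frac1{2\cosh y}-\frac1{2\cosh y'}\right)\ge\kappa N\,\frac{\sinh y}{2y}\,[d(y')-d(y)].$$

The second step is convexity: as a function of $d(y)$, the quantity $-1/(2\cosh y)$ has the increasing derivative $\sinh y/(2y)$. By (4),

$$\partial_t(\Lambda-\Lambda_{\rm eq})\ge c(\alpha)\,\partial_\alpha(\Lambda-\Lambda_{\rm eq}),\qquad c(\alpha)=\frac{\gamma\sinh(ab)\cosh(\alpha b)}{b\cosh b}. \tag{11}$$

This holds at $\alpha=0$ by continuity. Equation (1) preserves full rank, and pulses leave $\Lambda$ unchanged. Thus, for every control, $\Lambda-\Lambda_{\rm eq}$ is nondecreasing along $\dot\alpha=-c(\alpha)$.

Let $\alpha$ run from $\alpha_0$ to $\alpha_1$, where

$$\frac1{\alpha_0}=\max\left(1,\frac{4b}5\right)+\frac1N,\qquad \alpha_1=-\frac1{1+2b\sqrt N}.$$

This path stays in the allowed range. Since $\gamma/c=b(\coth ab+\tanh\alpha b)\le1/a+2b$, it takes a time

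$$t_0\le T_1[\ln(2N+2)+4b]. \tag{12}$$

Put $\phi(\alpha)=\alpha^{-1}\ln(2\cosh\alpha b)-\ln2$. Its derivative with respect to $1/\alpha$ is $\ln2-d(y)\le\ln2$, so $N\phi(\alpha_0)\le Ng(b)+\ln2$. Every state has $\operatorname{Tr}\rho^{\alpha_0}\ge1$, which implies the initial bound

$$\Lambda(\alpha_0)-\Lambda_{\rm eq}(\alpha_0)\ge B-N\phi(\alpha_0).$$

Also, $\ln\cosh x\le x^2/2$ gives $\Lambda_{\rm eq}(\alpha_1)\ge-B-b\sqrt N/4$. At time $t_0$ we therefore have

$$\Lambda(\alpha_1)\ge-Ng(b)-b\sqrt N/4-\ln2. \tag{13}$$

*3.4. Loss of the stored information*

Let $r$ be the sum of the smallest $2^{N-1}$ eigenvalues of $\rho(t_0)$. Convexity of $x^{\alpha_1}$ gives $e^{\alpha_1\Lambda(\alpha_1)}\ge\frac12(2r)^{\alpha_1}$. With (13),

$$r\ge2^{-1-1/|\alpha_1|}e^{\Lambda(\alpha_1)}\ge\delta:=\tfrac18e^{-Ng(b)-2b\sqrt N}. \tag{14}$$

By continuity, (14) also holds for initial states that are not of full rank.

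We finish with a dimension argument also used in [11]. For any projector $\Pi$, either $\Pi$ or $I-\Pi$ has rank at least $2^{N-1}$. Hence any two evolved states satisfy

$$\operatorname{Tr}\Pi(\rho-\rho')=1-\operatorname{Tr}(I-\Pi)\rho-\operatorname{Tr}\Pi\rho'\le1-\delta .$$

Every traceless Hermitian operator is proportional to a difference of orthogonal states. So each interval of length $t_0$ contracts all trace distances by a factor $1-\delta$.

After $\lceil1/\delta\rceil$ intervals, the Bloch matrix $\mathsf A$ of the complete storage channel has norm at most $1/e$. Then $F=(1+\operatorname{Tr}\mathsf A)/4<0.53$. Together with (12), this proves Theorem 1. The same contraction limits the storage of a classical bit.

## 4. Long-lived memory as a result of internal interactions

To prove Theorem 2, we keep the qubit in a small group of atoms and use all the others as a refrigerator. The interaction converts errors into excitations of the refrigerator, which then relax. This works until a rare fluctuation excites almost half of the refrigerator.

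*4.1. The interaction*

Fix $0<\varepsilon<1/4$, write $\beta=2b$, and take $B$ large. Set

$$\ell=1+\left\lceil\frac{\ln B}{\ln(1+\varepsilon/2)}\right\rceil,\qquad M=(2\ell+3)^2,\qquad n=N-M.$$

Encode the qubit in $M$ atoms using the Shor code [16] with $2\ell+3$ blocks of $2\ell+3$ atoms. Its distance is $2\ell+3$. For each syndrome $s$, choose a Pauli error $P_s$ of the smallest possible weight $|s|$.

The states $P_s|\bar\psi\rangle\otimes|x\rangle$, with $|\bar\psi\rangle$ an encoded state and $x\in\{0,1\}^n$, identify the Hilbert space with $\mathbb C^2\otimes\operatorname{span}\{|s,x\rangle\}$. Let $|x|$ be the number of excited refrigerator atoms.

A single-atom Pauli operator $P$ changes $s$ to some $s'$ with $|s'|\le|s|+1$. If $|s|\le\ell$, then $P_{s'}PP_s$ has trivial syndrome and weight below the distance, so it is a scalar on the code. Thus every single-atom operator leaves the logical qubit untouched when $|s|\le\ell$.

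Define integers

$$V_0=0,\qquad V_{k+1}=V_k+\lfloor\varepsilon V_k/2\rfloor+v_0,\qquad v_0=\left\lceil\frac{2\ln(6M)}{\varepsilon\beta}\right\rceil .$$

They satisfy $V_k\ge kv_0$ and $V_{k+1}\ge(1+\varepsilon/2)V_k$. At most $(3M)^k$ syndromes have weight $k$, so

$$\sum_se^{-\varepsilon\beta V_{|s|}/2}\le2,\qquad \varepsilon\beta V_\ell/2\ge B. \tag{15}$$

Let $E(s,x)=V_{|s|}+|x|$ and $K=\lfloor n/(1+e^{\varepsilon\beta})\rfloor$. For $0\le E<K$, define the *shell*

$$S_E=\{(s,x):\ |s|\le\ell,\ E(s,x)=E\}.$$

In the span of each shell take a discrete Fourier basis, and call its vectors *safe*. Complete them to a basis $\{|\mu\rangle\}$ with all remaining $|s,x\rangle$. Choose distinct real numbers $h_\mu$ and put

$$H=\Omega\;I\otimes\sum_\mu h_\mu|\mu\rangle\langle\mu| . \tag{16}$$

The initial state is $|\psi\rangle\otimes|0,0\rangle$, where $|0,0\rangle$ is the only vector of $S_0$. Readout discards the second factor.

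At fixed $N$ and $t$, let $\Omega\to\infty$. In the interaction picture the oscillating terms of the generator contribute $O(1/\Omega)$, by integration by parts. This is the usual secular limit [17]. The state then keeps the form $\sum_\mu\rho_\mu\otimes|\mu\rangle\langle\mu|$, and each jump operator $J$ of (1) is replaced by its blocks $\langle\nu|J|\mu\rangle$.

For safe $\mu$ these blocks are scalars. Until it leaves the safe set, the label $\mu$ is therefore a classical Markov chain, and the qubit is unchanged. In this limit

$$1-F\le\Pr(\text{the chain leaves the safe set by time }t). \tag{17}$$

A finite $\Omega$ approximates the limiting fidelity as closely as desired.

*4.2. Transition rates*

A safe vector has equal amplitudes in modulus on its shell. So the expectation of any operator diagonal in $|s,x\rangle$ is its uniform average over the shell.

For $E\le K$ we have $\binom n{E-1}/\binom nE\le e^{-\varepsilon\beta}$. Since $|S_E|\ge\binom nE$, the uniform distribution on a shell obeys

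$$\Pr(s\mid E)\le e^{-\varepsilon\beta V_{|s|}},\qquad \bar V:=\sum_s\Pr(s\mid E)V_{|s|}\le\frac2{\varepsilon\beta}. \tag{18}$$

The second bound uses (15) and $Ve^{-\varepsilon\beta V/2}\le1/(\varepsilon\beta)$.

Let $A\ge0$ be diagonal in $|s,x\rangle$ and constant on each shell. It is then also diagonal in $|\mu\rangle$, and for safe $\mu$,

$$\sum_\nu|\langle\nu|J|\mu\rangle|^2A(\nu)=\langle\mu|J^\dagger AJ|\mu\rangle .$$

For refrigerator atoms, $J^\dagger AJ$ is diagonal. For a code atom we use

$$\gamma p\,\sigma^-A\sigma^++\gamma q\,\sigma^+A\sigma^-+\gamma_zZAZ\le\tfrac\gamma2(XAX+YAY)+\gamma_zZAZ, \tag{19}$$

whose right side is diagonal. In upper bounds, the code may thus be treated as suffering Pauli errors at total rate $\Gamma M$, where $\Gamma=\gamma+\gamma_z$.

Take for $A$ the projector onto $|s|>\ell$. By (15) and (18), the rate of leaving the safe set in this way is at most

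$$\Gamma M\sum_{|s|=\ell}e^{-\varepsilon\beta V_\ell}\le2\Gamma Me^{-B}. \tag{20}$$

*4.3. Overheating of the refrigerator*

The only other exit is to reach $E\ge K$. We bound its probability with a Lyapunov function $G$, defined by $G(0)=1$ and $G(E+1)=R_EG(E)$, where

$$R_E=\max\left\{1,\ e^{(1-\varepsilon)\beta}\frac E{n-E}\right\}\quad(0\le E<K),$$

and $R_E=1$ otherwise. Note that $1\le R_E\le e^\beta$.

Let $Q$ be the generator of the chain. In shell $E$, the refrigerator raises $E$ by one at rate $\gamma p(n-E+\bar V)$ and lowers it by one at rate $\gamma q(E-\bar V)$. Its contribution to $QG/(\gamma G)$ is

$$\begin{aligned}&\left[p(n-E)(R_E-1)-qE(1-R_E^{-1})\right]+qE\,(R_{E-1}^{-1}-R_E^{-1})\\&\qquad+\bar V\left[p(R_E-1)+q(1-R_{E-1}^{-1})\right].\end{aligned} \tag{21}$$

Since $p=qe^{-\beta}$, the first term equals $-qE(1-R_E^{-1})(1-e^{-\varepsilon\beta})$.

The second term vanishes unless $E>n/(1+e^{(1-\varepsilon)\beta})$. In that case $E\ge2$ for large $B$, and the term is at most $e^{-(1-\varepsilon)\beta}n/(E-1)\le4$.

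The third term is at most $2(e^\beta-1)/(\varepsilon\beta)$, by (18).

A Pauli error in the code raises $E$ by at most $\varepsilon V_{|s|}/2+v_0$. By (15), (18) and (19), the code contributes to $QG/G$ at most

$$\Gamma M\sum_se^{-\varepsilon\beta V_{|s|}}\,e^{\beta(\varepsilon V_{|s|}/2+v_0)}\le2\Gamma Me^\beta(6M)^{2/\varepsilon}.$$

Adding these estimates, we obtain on every safe state

$$QG\le\gamma G\left[C_*-qE(1-R_E^{-1})(1-e^{-\varepsilon\beta})\right],\qquad C_*=O\left((\ln B)^{2+4/\varepsilon}\right). \tag{22}$$

Put $K_1=\lceil n/(1+e^{(1-2\varepsilon)\beta})\rceil$, which is less than $K$ for large $B$. For $K_1\le E<K$ we have $R_E\ge e^{\varepsilon\beta}$ and $E\ge pn$. The subtracted term in (22) is then at least $pqn(1-e^{-\varepsilon\beta})^2$. This is at least a positive constant times $B$, so it exceeds $C_*$.

Hence $QG\le\gamma C_*G(K_1)$ on the whole safe set. Dynkin's formula for the chain stopped at its first exit, followed by Markov's inequality, gives

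$$\Pr(\text{exit with }E\ge K\text{ by time }t)\le(1+\gamma C_*t)\,\frac{G(K_1)}{G(K)}. \tag{23}$$

On $K_1\le E<K$, the function $\ln R_E$ increases and lies in $[0,\beta]$. Compare its sum with an integral and substitute $E=n/(1+e^{\xi})$:

$$\ln\frac{G(K)}{G(K_1)}\ge n\int_{\varepsilon\beta}^{(1-2\varepsilon)\beta}\frac{(1-\varepsilon)\beta-\xi}{4\cosh^2(\xi/2)}\,d\xi-3\beta\ge n(\ln\cosh b-\varepsilon\beta^2)-3\beta. \tag{24}$$

For the last step, the integral at $\varepsilon=0$ equals $\ln\cosh b$. Changing its limits and numerator costs at most $(2\varepsilon+2\varepsilon^2)\beta^2/4$.

Now $n\ln\cosh b=B-O(M)$ and $n\beta^2=O(B)$. Combining (17), (20), (23) and (24), we find

$$1-F\le(1+\gamma C_*t)\,e^{-(1-C\varepsilon-o(1))B}+2\Gamma Mt\,e^{-B},$$

where $C>0$ depends only on the upper bound for $b$. The right side tends to zero at $t=T_1e^{(1-2C\varepsilon)B}$. Since $\varepsilon$ is arbitrary, Theorem 2 follows.

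## 5. Conclusion

Within the model (1), the claim of [2] that DD cannot remove thermalization extends to every coherent control. The resulting limit is nevertheless exponentially larger than the lifetime given by ideal DD. For $\Delta\le2.5\,k_BT$, the ratio $\tau_N/T_1$ equals $(\cosh b)^N$ to exponential accuracy. This is the canonical partition function of $N$ free atoms with levels $\pm\Delta/2$, divided by its value at infinite temperature.

At high temperature the exponent is $Nb^2/2$ to leading order. Ensembles with $N=O(b^{-2})$ can therefore gain at most a logarithmic factor, and exponential gains require $N\gg b^{-2}$.

The upper bound applies to all interactions, including the dipole-dipole one. The interaction (16) that attains it is strong and involves all atoms at once, and we do not claim that it is practical. We have not determined what bounded local interactions can achieve, or the exact exponent when $b>5/4$ or $T_2>T_1$. Baths whose relaxation operators adapt to the Hamiltonian, as in self-correcting memories, lie outside the model.
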